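\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{hyp}[theorem]{Assumption}

\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\O{{\mathcal O}}
\def\D{{\mathcal D}}
\def\ff{{\mathbb F}}
\def\gg{{\mathbb G}}
\def\rr{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\I{{\mathbf 1}}
\def\dist{\operatorname{dist}}
\def\Leb{\operatorname{Leb}}
\def\Var{\operatorname{Var}}
\def\Inf{\operatorname{Inf}}
\def\conv{\operatorname{conv}}

\title{\Large\bf Enlargement of filtration with honest sets\\ and application to infinitely many random times}
\author{Claude}
\date{Autonomous unpublished manuscript}

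\begin{document}
\maketitle

\begin{abstract}
We call a random closed set of times $H$ honest if, whenever it avoids a finite union of open intervals, it can be read off the path outside them. We prove that a nondegenerate diffusion remains a semimartingale when $H$ and the positions on $H$ are revealed at time zero if and only if $\int_0^1\dist(t,H)^{-1/2}dt<\infty$ almost surely. No density hypothesis is imposed on $H$, which may be uncountable. A companion criterion gives the hypothesis $(H')$. As applications, $(H')$ holds when the convex hull of a Brownian path is revealed, and Brownian motion in $\rr^d$ remains a semimartingale in the progressive or initial enlargement with its cut times if and only if $d\neq3$.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $(\Omega,\F,\P)$ is a complete probability space, time runs over $[0,1]$, and $\ff\subset\gg$ are filtrations satisfying the usual conditions. The predictable finite variation part of a special semimartingale is called its drift, and $\Var$ denotes total variation. The initial enlargement of $\ff$ with a random variable $L$ is written $\ff^{\sigma(L)}$. The letters $c,C$ stand for positive constants which may change from line to line.

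The basic problem of the theory of enlargement is to decide which $\ff$-semimartingales are $\gg$-semimartingales. The hypothesis $(H')$ says that all of them are. It holds for the progressive enlargement with an honest time (Barlow \cite{B}, Jeulin and Yor \cite{JY1}) or a thin time (Aksamit et al.\ \cite{ACJ}), and under the absolute continuity condition of Jacod \cite{Ja}. Several initial enlargements of Brownian motion which violate this condition are treated by explicit computation in Jeulin \cite{Je}. Jeanblanc, Li and Song \cite{JLS} obtain the $\gg$-drift when $\gg$ coincides with a known filtration on each cell of a finite partition of $\Omega$. They apply this to finitely many non-ordered random times with a conditional density.

Much less is known for infinitely many random times, or without a density. Kchia and Protter \cite{KP} pass to the limit from finitely many times, and the local solution method of Song \cite{So} pastes drifts computed on random intervals. In both cases the drifts must first be computed and then bounded. Entropy methods (Meyer \cite{M}, Yor \cite{Y}, Ankirchner et al.\ \cite{ADI}, Aksamit \cite{A}) bound the drift when the added information is finite. For objects such as the convex hull or the cut times of a Brownian path, no explicit conditional laws are at hand and the added information is not discrete.

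We give criteria which require no knowledge of the conditional laws of what is added. They only ask which parts of the path it depends on. For a natural class of random sets, which we call honest sets, the criterion is necessary and sufficient, and the critical dimension is $1/2$. To avoid computing drifts, we use the theorem of Bichteler and Dellacherie \cite[VIII.80]{DM}. Call $\gg$-elementary a process $\xi=\sum_j\xi_j\I_{(t_j,t_{j+1}]}$ with finitely many deterministic times and $\G_{t_j}$-measurable coefficients satisfying $|\xi_j|\le1$.

\begin{pro}\label{BD}
A c\`adl\`ag $\gg$-adapted real process $M$ is a $\gg$-semimartingale if and only if the integrals $\int_0^1\xi\,dM$ of $\gg$-elementary processes form a set bounded in probability.
\end{pro}

In particular, the property passes to any smaller filtration to which $M$ is adapted (Stricker's theorem).

As in \cite{JLS}, we compare $\gg$ with simpler filtrations on suitable events. The difference is that we use a new finite partition of $\Omega$ at each dyadic scale, and never look for a single filtration containing all the pieces. The cells are indexed by finite binary trees. The cost of selecting a cell then has the same order as the cost of the Brownian bridges that it contains, and this makes the test exact. The tools (Whitney decompositions, weighted union bounds, and the notion of influence from \cite{KKL}) are classical in other subjects.

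The paper has two parts. Section \ref{main} contains the integral test (Theorem \ref{test}), a sufficient condition for $(H')$ (Theorem \ref{Hprime}) and a formula for the drift (Proposition \ref{formula}). Section \ref{appl} treats random times defined by an optimization problem, the convex hull of Brownian motion (Theorem \ref{hull}) and its cut times (Theorem \ref{cut}).

\section{The setup and the main results}\label{main}

We fix a c\`adl\`ag $\ff$-adapted process $X$ with values in $\rr^d$.

\begin{hyp}\label{markov}
There are Borel kernels $P_{s,x}$, carried by the paths on $[s,1]$ starting from $x$, such that $P_{s,X_s}$ is the law of $(X_t)_{t\ge s}$ given $\F_s$. For $s<t$, the law of $X_t$ given $\F_s$ is $p_{s,t}(X_s,y)dy$, where $p_{s,t}$ is Borel and $p_{s,t}\le C_0(t-s)^{-\beta}$ for some constants $C_0,\beta>0$.
\end{hyp}

\begin{hyp}\label{diff}
Assumption \ref{markov} holds with $\beta=d/2$. The process $X$ is a continuous $\ff$-semimartingale with drift $\int\mathsf b_t\,dt$ and bracket $\int\mathsf a_t\,dt$, where $|\mathsf b|\le C_0$ and $1/C_0\le\operatorname{tr}\mathsf a\le C_0$.
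\end{hyp}

Assumption \ref{diff} covers Brownian motion and uniformly elliptic diffusions with bounded H\"older coefficients. Assumption \ref{markov} also allows jumps.

For an open set $U\subset\rr$, the information outside $U$ is
\[
\O_U:=\sigma(X_t:t\in[0,1]\setminus U).
\]
Following \cite{JLS}, we write $\mathcal K\cap D$ for the trace of a $\sigma$-algebra $\mathcal K$ on an event $D$. We say that $\gg$ is \emph{blind to $U$ on $D$} if
\begin{equation}\label{blind}
\G_s\cap D\subset(\F_t\vee\O_U)\cap D\qquad\text{for all }s<t.
\end{equation}
Random variables take values in standard Borel spaces. If $L$ agrees a.s.\ on $D$ with an $\O_U$-measurable variable, then $\ff^{\sigma(L)}$ is blind to $U$ on $D$.

\begin{defi}\label{honest}
Let $H$ be a random closed subset of $[0,1]$, and let $U$ range over the finite unions of open intervals.

(i) The filtration $\gg$ is \emph{honest along $H$} if it is blind to every $U$ on $\{H\cap U=\emptyset\}$.

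(ii) A random variable is \emph{honest along $H$} if, for every $U$, it agrees a.s.\ on $\{H\cap U=\emptyset\}$ with an $\O_U$-measurable variable.

(iii) For continuous $X$, the set $H$ is \emph{honest} if $\Gamma_H:=\{(t,X_t):t\in H\}$ is honest along $H$.
\end{defi}

If $H=\{\tau\}$ and only the half-lines $U=(t,\infty)$ are used, (iii) says that $\tau$ is known at time $t$ on $\{\tau\le t\}$. This is the definition of an honest time. Our notion is its two-sided version, for any number of times. Deterministic sets and level sets of $X$ are honest, and so is the unique solution of any optimization problem involving only the values of $X$ on the chosen set (Proposition \ref{opt}).

Put
\[
\rho(H):=\int_0^1\dist(t,H)^{-1/2}\,dt.
\]
This integral is finite exactly when $H$ is Lebesgue null and the lengths $\ell_i$ of its gaps satisfy $\sum_i\sqrt{\ell_i}<\infty$. Let $N_k(H)$ be the number of intervals $[j2^{-k},(j+1)2^{-k}]\subset[0,1]$ meeting $H$. The measure of $\{\dist(\cdot,H)\le2^{-k}\}$ lies between $2^{-k}N_k(H)$ and $3\cdot2^{-k}N_k(H)$. Hence, with universal constants,
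\begin{equation}\label{rho}
1+\rho(H)\asymp1+\sum_{k\ge0}2^{-k/2}N_k(H).
\end{equation}
Here is our main result.

\begin{theorem}\label{test}
Suppose that Assumption \ref{diff} holds, and let $H$ be a random closed set.

(i) If $\gg$ is honest along $H$ and $\rho(H)<\infty$ a.s., then $X$ is a $\gg$-semimartingale with absolutely continuous drift.

(ii) If $\Gamma_H$ is $\G_0$-measurable and $X$ is a $\gg$-semimartingale, then $\rho(H)<\infty$ a.s.

In particular, for an honest set $H$, the process $X$ is an $\ff^{\sigma(\Gamma_H)}$-semimartingale if and only if $\rho(H)<\infty$ a.s.
\end{theorem}

The second result concerns all martingales and makes no structural assumption on $\gg$. Let $\D_k$ be the set of dyadic intervals $(j2^{-k},(j+1)2^{-k}]\subset(0,1]$. For $I=(a,a+\delta]\in\D_k$ and a process $V$, put
\[
I^+:=(a,a+2\delta),\qquad \Delta_IV:=V_{a+\delta}-V_a,\qquad \F_I:=\F_{a+\delta}.
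\]

\begin{theorem}\label{Hprime}
Suppose that Assumption \ref{markov} holds. For each dyadic $I$, let $D_I$ be an event on which $\gg$ is blind to $I^+$.

(i) Let $M$ be a square integrable $\ff$-martingale and $V=[M]+\langle M\rangle$. Then $M$ is a $\gg$-semimartingale provided that
\begin{equation}\label{condM}
\sum_{k\ge1}\sqrt k\sum_{I\in\D_k}\I_{D_I^c}\,(\Delta_IV)^{1/2}<\infty\quad\text{a.s.}
\end{equation}

(ii) Let $R_k:=\sum_{I\in\D_k}\E\big[\P(D_I^c\,|\,\F_I)^2\big]$. If $\sum_k\sqrt{kR_k}<\infty$, the hypothesis $(H')$ holds between $\ff$ and $\gg$.
\end{theorem}

For an arbitrary random variable $L$, define the \emph{influence} $\Inf_I(L):=\P(L\ne L')$, where $L'$ is a conditionally independent copy of $L$ given $\O_{I^+}$. For a functional of $X$, this is the probability that its value changes when the bridge of $X$ over $I^+$ is resampled.

\begin{cor}\label{infl}
Under Assumption \ref{diff}, if $\sum_{I\in\D_k}\Inf_I(L)=O(2^{\theta k})$ for some $\theta<1/2$, then $X$ is an $\ff^{\sigma(L)}$-semimartingale.
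\end{cor}

\begin{rem}
Neither exponent can be improved. Let $X$ be linear Brownian motion. Its zero set $H$ is honest, and $\sum_{I\in\D_k}\Inf_I(H)\le2\sum_{I\in\D_k}\P(H\cap I^+\ne\emptyset)=O(2^{k/2})$. By L\'evy's theorem, the number of gaps longer than $\varepsilon$ is a.s.\ equivalent to a positive multiple of $\varepsilon^{-1/2}$. So $\rho(H)=\infty$, and Corollary \ref{infl} fails for $\theta=1/2$. For $L=X_1$ one can take $R_k=1$ for all $k$, and $(H')$ fails by Jeulin and Yor \cite{JY2}.
\end{rem}

\subsection{Test integrands and dyadic trees}

A \emph{test integrand of order $m$} is an elementary process with $t_j=j2^{-m}$, $\xi_0=0$ and $\xi_j$ measurable for $\G_{t_{j-1}}$. Moving the times slightly to the right shows that every elementary integral of a c\`adl\`ag process is an a.s.\ limit of integrals of test integrands. So test integrands suffice in Proposition \ref{BD}.

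A \emph{$U$-integrand} is an elementary process for the filtration $(\F_t\vee\O_U)_t$. By \eqref{blind}, if $\gg$ is blind to $U$ on $D$, every test integrand $\xi$ coincides on $D$ with some $U$-integrand, which we denote by $\xi^U$.

Let $I=(a,a+\delta]$ be dyadic with $b:=a+2\delta\le1$. Put $Y=(X_t)_{t\ge b}$ and $\Lambda=\int P_{b,y}\,dy$. The Markov property gives, for every $\F_I\otimes\text{Borel}$ measurable $\Phi\ge0$,
\begin{equation}\label{freeze}
\E[\Phi(\cdot,Y)]=\int\E\big[\Phi(\cdot,w)\,p_{a+\delta,b}(X_{a+\delta},w_b)\big]\,\Lambda(dw).
\end{equation}
In particular, for $R>0$,
\begin{equation}\label{freeze2}
\E\big[\Phi(\cdot,Y);\,|X_b|\le R\big]\le CR^d\delta^{-\beta}\sup_w\E[\Phi(\cdot,w)].
\end{equation}
If $U\supset I^+$, then $\O_U\subset\F_a\vee\sigma(Y)$. On $I$, a $U$-integrand therefore has the form $\xi(\omega,Y(\omega))$, where $\xi(\cdot,w)$ is $\ff$-elementary for each $w$. If instead $a+\delta=1$, such an integrand is itself $\ff$-elementary on $I$, and the estimates below hold without using \eqref{freeze} or \eqref{freeze2}.

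Under Assumption \ref{diff}, let $S$ be one coordinate of $X$. For $\ff$-elementary $\xi$ and $I=(a,a+\delta]$, the exponential supermartingale gives
\begin{equation}\label{expF}
\E\Big[\exp\Big(2\delta^{-1/2}\int_I\xi\,dS\Big)\,\Big|\,\F_a\Big]\le e^{4C_0}.
\end{equation}

\begin{lem}\label{expU}
Under Assumption \ref{diff} there is $C_1\ge1$ with the following property. Let $I_1,\dots,I_n$ be distinct dyadic intervals of length $\delta$. Then
\[
\E\exp\Big(\delta^{-1/2}\sum_i|\Delta_{I_i}S|\Big)\le C_1^n.
\]
If moreover the $I_i^+$ are disjoint, $U$ is their union and $\xi$ is a $U$-integrand, then
\[
\E\exp\Big(\delta^{-1/2}\Big|\sum_i\int_{I_i}\xi\,dS\Big|\Big)\le2C_1^n.
\]
\end{lem}

\begin{proof}
The first bound follows from \eqref{expF} by successive conditioning. For the second, list the intervals $I_i^+=(a_i,b_i)$ from left to right and put $Z_i=\delta^{-1/2}\int_{I_i}\xi\,dS$.

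Fix $i$ with $b_i\le1$ and drop the index. Let $q(x,y)=\int p_{a,a+\delta}(x,z)p_{a+\delta,b}(z,y)\,dz$, so that $q(X_a,\cdot)$ is the density of $X_b$ given $\F_a$. By the Cauchy--Schwarz inequality, \eqref{expF} and the bound $p^2\le C_0\delta^{-d/2}p$, we have for each $w$
\[
\E\big[e^{Z(\cdot,w)}p_{a+\delta,b}(X_{a+\delta},w_b)\,\big|\,\F_a\big]\le C\delta^{-d/4}q(X_a,w_b)^{1/2}.
\]
With \eqref{freeze}, this yields
\[
\E[e^Z\,|\,\F_a\vee\sigma(Y)]\le\varphi:=C\delta^{-d/4}q(X_a,X_b)^{-1/2}.
\]
Let $\psi(z)=(1+|z|/\sqrt\delta)^{d+1}$. Then $\int dz/\psi(z)=C\delta^{d/2}$, and $\E[\psi(X_b-X_a)|\F_a]\le C$ because the characteristics of $X$ are bounded. By Cauchy--Schwarz again,
\[
\E[\varphi\,|\,\F_a]=C\delta^{-d/4}\int q(X_a,y)^{1/2}dy\le C_1
\]
for a suitable $C_1$. If $b_i>1$, take $\varphi_i=e^{2C_0}$.

Each $\varphi_i$ is $\O_U$-measurable, so $\E[e^{Z_i}|\F_{a_i}\vee\O_U]\le\varphi_i$. For $j<i$, the variable $Z_j$ is $\F_{a_i}\vee\O_U$-measurable and $\varphi_j$ is $\F_{a_i}$-measurable. Conditioning from right to left, first on the $\F_{a_i}\vee\O_U$ and then on the $\F_{a_i}$, we get
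\[
\E\prod_ie^{Z_i}\le\E\prod_i\varphi_i\le C_1^n.
\]
Apply this to $\xi$ and to $-\xi$.
\end{proof}

A \emph{tree} is a set $T$ of dyadic intervals which contains the root $(0,1]$ and the parent of each of its other elements. Write $T_k=T\cap\D_k$ and $T^k=T_0\cup\dots\cup T_k$. For $k\ge1$, let $W_k(T)$ be the set of $I\in\D_k\setminus T$ whose parent is in $T$. It depends only on $T^k$. For every $K$,
\begin{equation}\label{part}
W_1(T)\cup\dots\cup W_K(T)\cup T_K\quad\text{is a partition of }(0,1].
\end{equation}
The number of trees with $s$ elements is a Catalan number, hence at most $4^s$.

\subsection{Proof of the integral test}

\begin{proof}[Proof of Theorem \ref{test} (i)]
Let $T$ consist of the root and the dyadic $I$ with $H\cap I^+\ne\emptyset$. It is a tree, since $I\subset J$ implies $I^+\subset J^+$. As $|T_k|\le2N_k(H)$ for $k\ge1$, \eqref{rho} gives
\begin{equation}\label{size}
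\sum_{k\ge1}2^{-k/2}|T^k|\le C(1+\rho(H)).
\end{equation}

Fix a test integrand $\xi$. Let $k\ge1$ and let $\mathsf t$ be a deterministic tree contained in $\D_0\cup\dots\cup\D_k$. Split $W_k(\mathsf t)$ into the set $W^0$ of left children and the set $W^1$ of right children. Each has at most $|\mathsf t|$ elements. For $\epsilon=0,1$, the intervals $I^+$, $I\in W^\epsilon$, are disjoint; call their union $U_\epsilon$. On $\{T^k=\mathsf t\}$ the set $H$ avoids $U_\epsilon$, so $\xi=\xi^{U_\epsilon}$ there. Define on the whole of $\Omega$
\[
Z_k(\mathsf t):=2^{k/2}\bigg(\sum_{\epsilon=0,1}\Big|\sum_{I\in W^\epsilon}\int_I\xi^{U_\epsilon}dS\Big|+\sum_{I\in\mathsf t_k}|\Delta_IS|\bigg).
\]
By Lemma \ref{expU} and convexity, $\E\exp(Z_k(\mathsf t)/3)\le2C_1^{|\mathsf t|}$. With $\kappa=\log(8C_1)$, the variable
\[
\Theta:=\sum_{k\ge1}2^{-k}\sum_{\mathsf t}\exp\big(Z_k(\mathsf t)/3-\kappa|\mathsf t|\big)
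\]
therefore satisfies $\E\Theta\le2\sum_{s\ge1}4^s8^{-s}=2$. Keeping a single term of $\Theta$, we see that
\[
Z_k(T^k)\le3\big(\kappa|T^k|+k+\log^+\Theta\big)\qquad\text{for all }k\ge1.
\]
Let $l\ge0$. Use \eqref{part} with $K$ larger than $l$ and than the order of $\xi$, so that $\xi$ is constant on each interval of $T_K$. We obtain
\begin{equation}\label{tail}
\Big|\int_0^1\xi\,dS-\sum_{k=1}^l\sum_{I\in W_k(T)}\int_I\xi\,dS\Big|\le3\sum_{k>l}2^{-k/2}\big(\kappa|T^k|+k+\log^+\Theta\big).
\end{equation}
Taking $l=0$ and using \eqref{size} and Markov's inequality,
\[
\P\Big(\Big|\int_0^1\xi\,dS\Big|>C\big(1+\rho(H)+r\big)\Big)\le2e^{-r},\qquad r\ge0,
\]
where $C$ does not depend on $\xi$. By Proposition \ref{BD}, $S$ is a $\gg$-semimartingale.

It remains to show that its drift $A$ is absolutely continuous. Let $\xi_n$ be test integrands with $\int|\xi_n|dt\to0$ in probability. We claim that $\int\xi_n\,dS\to0$ in probability. For $\varepsilon>0$, the probability
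\[
\P\Big(\Big|\int_I\xi\,dS\Big|>\varepsilon,\ \int_I|\xi|\,dt\le\eta\Big)
\]
tends to $0$ with $\eta$, uniformly over $\ff$-elementary $\xi$. By \eqref{freeze2}, for fixed $I$ the same holds uniformly over $I^+$-integrands. Hence $\int_I\xi_n\,dS\to0$ in probability on $\{H\cap I^+=\emptyset\}$, and the double sum in \eqref{tail} tends to $0$ for each $l$. The right-hand side of \eqref{tail} tends to $0$ in probability as $l\to\infty$, uniformly in $\xi$. This proves the claim.

By the predictable Lebesgue decomposition, there is a $\gg$-predictable $\vartheta$ with $|\vartheta|\le1$ and $\int|\vartheta|dt=0$ such that $\int\vartheta\,dA$ is the variation of the singular part of $A$. Choose test integrands $\xi_n\to\vartheta$ in measure for the finite measure $(1+\Var A)^{-1}(dt+|dA|)\,d\P$, which is possible because $A$ is continuous. Then $\int\xi_n\,dS\to\int\vartheta\,dS=\int\vartheta\,dA$ in probability. By the claim, this limit is $0$.
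\end{proof}

\begin{proof}[Proof of Theorem \ref{test} (ii)]
Write $X=X_0+W+A$ for the decomposition in $\gg$. The martingale $W$ has bracket $\int\mathsf a_t\,dt$.

Let $\sigma\le\sigma'$ be $\G_0$-measurable points of $H$ and $\ell=\sigma'-\sigma$. The vector $z=X_{\sigma'}-X_\sigma$ is $\G_0$-measurable, and $\Delta:=A_{\sigma'}-A_\sigma=z-(W_{\sigma'}-W_\sigma)$. Hence
\[
\E[|\Delta|^2\,|\,\G_0]\ge|z|^2+\ell/C_0,\qquad \E[|\Delta|^4\,|\,\G_0]\le C(|z|^2+\ell)^2.
\]
By the Paley--Zygmund inequality, $\P(|\Delta|\ge c_1\sqrt\ell\,|\,\G_0)\ge c_1$ for a constant $c_1>0$.

Mark the first and last point of $H$ in each closed dyadic interval of length $2^{-k}$ which meets $H$. Let $\ell_i$ be the distances between consecutive marked points, $\Delta_i$ the corresponding increments of $A$, and $\Sigma_k=\sum_i\sqrt{\ell_i}$. The sum of the $\sqrt{\ell_i}$ for which $|\Delta_i|\ge c_1\sqrt{\ell_i}$ is at most $\Sigma_k$, and its conditional mean is at least $c_1\Sigma_k$. Therefore
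\[
\P\big(\Var A\ge c_1^2\Sigma_k/2\,\big|\,\G_0\big)\ge c_1/2.
\]
The $\Sigma_k$ are $\G_0$-measurable and $\Var A<\infty$, so $\sup_k\Sigma_k<\infty$ a.s.

Now $\Sigma_k\ge\sum_{I\in\D_k}\Leb(H\cap I)^{1/2}\ge2^{k/2}\Leb(H)$, so $H$ is null. The two ends of any gap between points of $H$ are consecutive marked points for all large $k$. So the square roots of the gap lengths are summable, and $\rho(H)<\infty$.
\end{proof}

\subsection{Proof of the criterion for $(H')$}

\begin{proof}[Proof of Theorem \ref{Hprime}]
(i) We use the exponential inequality of Barlow, Jacka and Yor \cite{BJY}: for a square integrable martingale $N$ with $N_0=0$ and $x,v>0$,
\begin{equation}\label{bjy}
\P\big(|N_1|\ge x,\ [N]_1+\langle N\rangle_1\le v\big)\le2e^{-x^2/(2v)}.
\end{equation}
Fix $R,r>0$. Put $\gamma=\beta+3$ and $\Omega_R=\{V_1\le R,\ \sup_t|X_t|\le R\}$. For $k\ge1$ and $I\in\D_k$, let $v_I=\Delta_IV+16^{-k}$ and
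\[
E_I(\xi):=\Big\{\Big|\int_I\xi\,dM\Big|>2\sqrt{(\gamma k+r)v_I},\ \ \Delta_IV\le R\Big\}.
\]
The range $[16^{-k},R+1]$ is covered by at most $C_Rk$ intervals of the form $[v/2,v]$. Applying \eqref{bjy} to each, we get $\P(E_I(\xi))\le C_Rke^{-\gamma k-r}$ for $\ff$-elementary $\xi$. By \eqref{freeze2}, every $I^+$-integrand $\xi$ then satisfies
\[
\P(E_I(\xi)\cap\Omega_R)\le C_R2^{\beta k}ke^{-\gamma k-r}\le C_R4^{-k}e^{-r}.
\]

Let $T$ be the tree formed by the root and those $I$ such that $D_J$ fails for every dyadic $J\supset I$ other than the root. If $I\in W_k(T)$, then $D_I$ occurs. Given a test integrand $\xi$, discard $\Omega_R^c$ and all the events $E_I(\xi^{I^+})$ and $E_I(1)$. Their union has probability at most $\P(\Omega_R^c)+C_Re^{-r}$. On what remains, \eqref{part} with $K$ larger than the order of $\xi$ gives
\[
\Big|\int_0^1\xi\,dM\Big|\le\sum_{k\ge1}2\sqrt{\gamma k+r}\,\Big(2^{-k}+2\sum_{J\in T_{k-1}}(\Delta_JV)^{1/2}\Big),
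\]
because every interval in \eqref{part} has its parent in $T$. The right-hand side does not depend on $\xi$ and is finite by \eqref{condM}. Choosing $R$ and then $r$ large, we conclude by Proposition \ref{BD}.

(ii) Since $\Delta_IV$ is $\F_I$-measurable, the Cauchy--Schwarz inequality gives
\[
\E\sum_{I\in\D_k}\I_{D_I^c}(\Delta_IV)^{1/2}=\E\sum_{I\in\D_k}\P(D_I^c|\F_I)(\Delta_IV)^{1/2}\le(R_k\,\E V_1)^{1/2}.
\]
So \eqref{condM} holds for every square integrable martingale. Every $\ff$-semimartingale is the sum of a locally square integrable martingale and a process of finite variation, and $(H')$ follows by localization.
\end{proof}

\begin{proof}[Proof of Corollary \ref{infl}]
We may take $L$ real valued. Let $L_I$ be a conditional median of $L$ given $\O_{I^+}$, and let $p$ be the largest mass of an atom of the conditional law. Then $\P(L\ne L'|\O_{I^+})\ge1-p$. If $p>1/2$, this atom is located at $L_I$. Treating the cases $p>1/2$ and $p\le1/2$ separately, we get $\P(L\ne L_I)\le2\Inf_I(L)$.

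Take $D_I=\{L=L_I\}$ and let $M$ be the martingale part of a coordinate of $X$. Since $\Delta_IV\le2C_02^{-k}$, the series \eqref{condM} has finite expectation.
\end{proof}

\subsection{Computation of the $\gg$-drift}

Once Theorem \ref{test} has shown that the drift exists and does not charge $H$, it can be computed one interval at a time. We do so for an $\ff$-Brownian motion $X=B$.

Let $J=(a,b)\subset[0,1]$ and $D=\{H\cap J=\emptyset\}$, and let $\ff^J$ be the usual augmentation of $(\F_t\vee\O_J)_t$. By It\^o \cite{I}, the process
\[
B^J_t=B_t-B_a-\int_a^t\frac{B_b-B_s}{b-s}\,ds,\qquad a\le t\le b,
\]
is an $\ff^J$-Brownian motion. Put $N_t=\P(D|\F^J_t)$ and $d\langle N,B^J\rangle_t=\nu_t\,dt$.

\begin{pro}\label{formula}
Suppose that $\gg$ is honest along $H$, that $H$ is $\G_0$-measurable and that $\rho(H)<\infty$ a.s. Then the $\gg$-drift of $B$ is $\int\alpha_t\,dt$, where for every such $J$ and almost every $t\in J$,
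\[
\I_D\,\alpha_t=\E\Big[\I_D\Big(\frac{B_b-B_t}{b-t}+\frac{\nu_t}{N_t}\Big)\,\Big|\,\G_t\Big].
\]
\end{pro}

This is the formula of \cite{JLS} on the cell $D$. As $H$ is closed and null, the intervals $J$ with rational ends determine $\alpha$.

\begin{proof}
Denote by $\lambda_t$ the variable inside the conditional expectation. We have $\E\int_J|\lambda_t|dt<\infty$, and $\nu=0$ almost everywhere on $\{N=0\}$. For a test integrand $\xi$,
\[
\E\Big[\I_D\int_J\xi^J\,dB^J\Big]=\E\int_J\xi^J_t\nu_t\,dt=\E\Big[\I_D\int_J\xi^J_t\frac{\nu_t}{N_t}\,dt\Big].
\]
As $\xi=\xi^J$ on $D$, it follows that $\E[\I_D\int_J\xi\,dB]=\E\int_J\xi_t\,\E[\lambda_t|\G_t]\,dt$. Thus $\I_D(B_t-B_a)-\int_a^t\E[\lambda_s|\G_s]\,ds$ is a $\gg$-martingale on $[a,b]$. We conclude by Theorem \ref{test} (i) and the uniqueness of the drift.
\end{proof}

\section{Application to Multiple Random Times}\label{appl}

\subsection{Random times defined by an optimization problem}

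Let Assumption \ref{diff} hold. Let $\Phi$ be any function with values in $[-\infty,\infty]$, defined on the compact subsets of $[0,1]\times\rr^d$. For a continuous path $w$ and a closed set $K\subset[0,1]$, write $\Phi(w,K)=\Phi(\{(t,w_t):t\in K\})$.

\begin{pro}\label{opt}
Suppose that, on a Borel set carrying the law of $X$, the function $K\mapsto\Phi(w,K)$ has a unique maximizer $\eta(w)$, and that $\eta$ is Borel. Then $H=\eta(X)$ is honest. Consequently, $X$ is an $\ff^{\sigma(\Gamma_H)}$-semimartingale if and only if $\rho(H)<\infty$ a.s.
\end{pro}

\begin{proof}
Fix $U$. On an extension of $\Omega$, let $X'$ be a conditionally independent copy of $X$ given $\O_U$, so that $X'=X$ outside $U$. Put $H'=\eta(X')$, $D=\{H\cap U=\emptyset\}$ and $D'=\{H'\cap U=\emptyset\}$. On $D\cap D'$,
\[
\Phi(X,H)=\Phi(X',H)\le\Phi(X',H')=\Phi(X,H').
\]
By uniqueness, $H=H'$ there, and the two graphs coincide.

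Encode the graphs by $L,L'\in[0,1]$ through a Borel isomorphism. We have shown that $\E[(L-L')^2\I_D\I_{D'}|\O_U]=0$. By conditional independence, this reads
\[
\E[L^2\I_D|\O_U]\;\P(D|\O_U)=\E[L\I_D|\O_U]^2.
\]
Hence $L=\E[L\I_D|\O_U]/\P(D|\O_U)$ a.s.\ on $D$.
\end{proof}

For example, let $\tau_1<\dots<\tau_n$ be the a.s.\ unique maximizer of a Borel function $f(t_1,\dots,t_n,X_{t_1},\dots,X_{t_n})$ over $t_1<\dots<t_n$. Then $H$ is finite. So $X$ remains a semimartingale in the initial enlargement with all the pairs $(\tau_i,X_{\tau_i})$, and hence in the progressive enlargement with any subfamily of these times. No regularity of $f$ and no conditional density are needed.

\subsection{Hypothesis $(H')$ for the convex hull}

From now on, $X=B$ is a $d$-dimensional $\ff$-Brownian motion starting from $0$. Let $\mathcal C=\conv B[0,1]$ and $H=\{t:B_t\in\partial\mathcal C\}$. The law of $\mathcal C$ has no atom, whereas its law given $\F_t$ has an atom at $\conv B[0,t]$ whenever $B_t$ is interior to that set. So Jacod's condition fails.

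\begin{theorem}\label{hull}
In every dimension, the hypothesis $(H')$ holds between $\ff$ and $\ff^{\sigma(\Gamma_H)}$, and hence between $\ff$ and $\ff^{\sigma(\mathcal C)}$.
\end{theorem}

Let $\pi(r,t)$ be the probability that $\sup_{s\le t}u\cdot B_s\le r$ for some unit vector $u$.

\begin{lem}\label{cone}
We have $\pi(r,t)\le C(r/\sqrt t)^{5/6}$, where $C$ depends only on $d$.
\end{lem}

\begin{proof}
By scaling, we may take $t=1$ and $r$ small. For a unit vector $e$ and $0<\eta<1/4$, put $v(x)=e\cdot x+2\eta|x|$. On $\{v>0\}$,
\[
|\nabla v|\ge1-2\eta,\qquad v\,\Delta v\le2\eta(1+2\eta)(d-1).
\]
Fix $\eta$ so small that $v^{9/10}$ is superharmonic there, and fix a finite $\eta$-net of the unit sphere.

Suppose that $u\cdot B_s\le r$ on $[0,1]$. Choose $e$ in the net with $|e+u|\le\eta$, and put $B'=B+2re$. Then $-u\cdot B'_s\ge-r+2r(1-\eta)>0$, so $B'$ stays in the cone $\{v(x)>\eta|x|\}$ up to time $1$.

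For a fixed $e$, optional stopping shows that $B'$ reaches the radius $R=r^{1/20}$ before leaving this cone with probability at most $(3r/(\eta R))^{9/10}\le Cr^{5/6}$. It stays in the ball of radius $R$ up to time $1$ with probability at most $Ce^{-c/R^2}$. Summing over the net proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hull}]
A compact convex set is the convex hull of its boundary. So $\mathcal C$ is a function of $\Gamma_H$, and on $\{H\cap U=\emptyset\}$ we have
\[
\mathcal C=\conv B([0,1]\setminus U),\qquad H=\{t\in[0,1]\setminus U:B_t\in\partial\mathcal C\}.
\]
Thus $H$ is honest, and we may take $D_I=\{H\cap I^+=\emptyset\}$ in Theorem \ref{Hprime}.

Let $n=2^k$, $r=k/\sqrt n$, and let $I\in\D_k$ have right end $t=j/n$. Let $E$ be the event that $|B_s-B_t|>r$ for some $s\in I^+\cap[0,1]$, so that $\P(E)\le Ce^{-ck^2}$. On $D_I^c\setminus E$, a supporting hyperplane of $\mathcal C$ provides a unit vector $u$ with $u\cdot(B_s-B_t)\le r$ for all $s\in[0,1]$.

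The existence of such a vector for $s\le t$ is an event of $\F_t$, of probability $\pi(r,t)$. Its existence for $s\ge t$ is independent of $\F_t$, with probability $\pi(r,1-t)$. Hence
\[
\E\big[\P(D_I^c|\F_I)^2\big]\le2\P(E)+2\pi(r,t)\,\pi(r,1-t)^2.
\]
By Lemma \ref{cone},
\[
R_k\le Cne^{-ck^2}+Ck^3\sum_{j=1}^nj^{-5/12}(n-j+1)^{-5/6}\le Ck^32^{-k/4},
\]
and Theorem \ref{Hprime} (ii) applies.
\end{proof}

\subsection{Enlargement with the cut times}

A time $t\in[0,1]$ is a \emph{cut time} if $B[0,t)\cap B(t,1]=\emptyset$. The cut times form a closed set $\mathcal T$ containing $0$ and $1$. For rational $q\in[0,1]$, let $\tau_q=\min(\mathcal T\cap[q,1])$. We denote by $\ff^{\mathcal T}$ the progressive enlargement of $\ff$ with the countable family $(\tau_q)$.

\begin{theorem}\label{cut}
Let $\ff^{\mathcal T}\subset\gg\subset\ff^{\sigma(\mathcal T)}$. Then $B$ is a $\gg$-semimartingale if and only if $d\ne3$.
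\end{theorem}

For $d=1$ there is no point of increase or decrease, and for $d\ge4$ there is no double point (Dvoretzky, Erd\H os and Kakutani; see \cite{MP}). In these cases $\mathcal T$ is deterministic and $\gg=\ff$.

For $d=2,3$ we use the following known estimate. Let $B^1,B^2$ be independent Brownian motions starting from $0$ and from $z\neq0$. There is an exponent $\zeta=\zeta_d>0$ such that
\begin{equation}\label{zeta}
\P\big(B^1[0,r]\cap B^2[0,r]=\emptyset\big)\asymp(|z|^2/r)^\zeta\qquad\text{for }r\ge|z|^2
\end{equation}
(Lawler \cite{L1}). One has $\zeta_2=5/8$ (Lawler, Schramm and Werner \cite{LSW}) and $\zeta_3<1/2$ (see \cite{L1,L2}). The upper bound in \eqref{zeta} is trivial for $r<|z|^2$. Put
\[
A(s,t;r):=\{B[s-r,s)\cap B(t,t+r]=\emptyset\},\qquad r\le s<t\le1-r.
\]
Given the increments of $B$ on $[s,t]$, the probability of this event is the left-hand side of \eqref{zeta} with $z=B_t-B_s$, because points are polar. In particular,
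\begin{equation}\label{one}
\P(A(s,t;r))\le C\big((t-s)/r\big)^\zeta.
\end{equation}
Below, $n=2^k$, $h=1/n$, $t_i=ih$ and $J_i=[t_i,t_{i+1}]$.

\subsubsection{The planar case}

The path on an interval free of cut times can destroy cut times elsewhere. We therefore work with a set larger than $\mathcal T$.

Call $[s,u]$ a \emph{loop} if $s\le u$ and $B_s=B_u$. By compactness, every loop is contained in one which is maximal for inclusion. Let $H$ be the closure of the set of endpoints of maximal loops. For open $U$, the event $\{H\cap U\ne\emptyset\}$ is given by an analytic set of paths, so $H$ is a random closed set.

Let $L$ be the compact set of pairs $s\le u$ such that $[s,u]$ is contained in a loop. On $\{H\cap U=\emptyset\}$, the same set is obtained by using only the loops with both ends outside $U$. So $L$ is honest along $H$. It determines $\mathcal T$, since $t$ is a cut time exactly when no $(s,u)\in L$ satisfies $s<t<u$. By Theorem \ref{test} (i) and Stricker's theorem, the case $d=2$ of Theorem \ref{cut} follows from the next lemma.

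\begin{lem}
If $d=2$, then $\rho(H)<\infty$ a.s.
\end{lem}

\begin{proof}
By L\'evy's modulus of continuity, a.s.\ for all large $k$ the oscillation of $B$ on each $J_i$ is at most $k\sqrt h$. For such $k$, a maximal loop with ends in $J_i$ and $J_j$, $i\le j$, forces the event
\[
E_{ij}=\big\{|B_{t_{j+1}}-B_{t_i}|\le2k\sqrt h,\ \ B[0,t_i)\cap B(t_{j+1},1]=\emptyset\big\}.
\]
The first condition has probability at most $Ck^2/(j-i+1)$. Conditioning on the increment and using \eqref{zeta},
\[
\P(E_{ij})\le\frac{Ck^4}{j-i+1}\,\big(1+\min(i,n-1-j)\big)^{-5/8}.
\]
Hence $\sum_{i\le j}\P(E_{ij})\le Ck^52^{3k/8}$. For large $k$ we have $N_k(H)\le6\sum_{i\le j}\I_{E_{ij}}$. Since $3/8<1/2$, the series in \eqref{rho} converges a.s.
\end{proof}

\subsubsection{The three-dimensional case}

Let $d=3$. Theorem \ref{test} (ii) does not apply, because only the times are revealed, and only as they occur. Instead, we show that a drift of finite variation is too weak to keep $B$ away from its past after most cut times.

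The indices $i,j$ now range over $[n/4,3n/4)$, and $n$ is large. Put
\[
G_i:=\{J_i\cap\mathcal T\ne\emptyset\}=\{\tau_{t_i}\le t_{i+1}\}\in\G_{t_{i+1}}.
\]
The next lemma is a form of the second moment argument of \cite{L1}. We derive it from \eqref{zeta} for completeness.

\begin{lem}\label{many}
There is $c>0$ such that $\P\big(\sum_i\I_{G_i}\ge cn^{1-\zeta}\big)\ge c$ for all large $n$.
\end{lem}

\begin{proof}
Let $A_i=\{B[0,t_i)\cap B(t_{i+1},1]=\emptyset\}$, which contains $G_i$. By \eqref{zeta}, $\P(A_i)\asymp h^\zeta$. We claim that
\begin{equation}\label{two}
\P(A_i\cap A_j)\le Ch^\zeta(1+|i-j|)^{-\zeta}.
\end{equation}
We may assume that $r:=(j-i)h/4\ge h$. Put $s=t_i-r$, $t=t_{j+1}+r$, $E_i=A(t_i,t_{i+1};r)$ and $E_j=A(t_j,t_{j+1};r)$. These two events depend on the increments over disjoint subintervals of $[s,t]$. Since $A_i\cap A_j\subset E_i\cap E_j\cap A(s,t;1/8)$ and $2\zeta<1$,
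\[
\P(A_i\cap A_j)\le C\,\E\big[\I_{E_i\cap E_j}|B_t-B_s|^{2\zeta}\big]\le Cr^\zeta\,\E\big[\I_{E_i\cap E_j}\big(1+|B_t-B_s|/\sqrt r\big)\big].
\]
So \eqref{two} follows from \eqref{one} once we show that $\E[\I_{E_i\cap E_j}|B_t-B_s|]\le C\sqrt r\,(h/r)^{2\zeta}$. To do so, split $B_t-B_s$ into increments.
\begin{itemize}
\item For $\varrho=r/2,r/4,\dots$, consider the two intervals of times at distance between $\varrho$ and $2\varrho$ from $J_i$. Replace $E_i$ by the larger event $A(t_i,t_{i+1};\varrho)$, which does not involve these increments. By independence, their contribution is at most $C\sqrt\varrho\,(h/\varrho)^\zeta(h/r)^\zeta$. As $\zeta<1/2$, the sum over $\varrho$ has the required size.
\item The increment over $J_i$ contributes at most $C\sqrt h\,(h/r)^\zeta\le C\sqrt r\,(h/r)^{2\zeta}$.
\item The same bounds hold around $J_j$, and the remaining middle increment is independent of $E_i\cap E_j$.
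\end{itemize}
This proves \eqref{two}.

Now divide $J_i$ into $m$ dyadic subintervals and count those for which the analogue of $A_i$ occurs. The count has mean at least $cm(h/m)^\zeta$. By \eqref{two}, its second moment is at most $Cm^{2-\zeta}(h/m)^\zeta$. It is therefore nonzero with probability at least $ch^\zeta$. If it is nonzero for infinitely many $m$, any limit point of the corresponding subintervals is a cut time. Thus $\P(G_i)\ge ch^\zeta$.

Finally, $\sum_i\I_{G_i}$ has mean at least $cn^{1-\zeta}$, and second moment at most $Cn^{2-2\zeta}$ by \eqref{two}. The Paley--Zygmund inequality ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cut} for $d=3$]
Suppose that $B=W+A$ is a $\gg$-semimartingale decomposition with $W$ and $A$ continuous. By L\'evy's characterization, $W$ is a $\gg$-Brownian motion. Consider the rescaled past and future at time $t_{i+1}$,
\[
P_i(s)=\frac{B_{t_{i+1}-sh}-B_{t_{i+1}}}{\sqrt h}\quad(0\le s\le2),\qquad
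Q_i(s)=\frac{B_{t_{i+1}+sh}-B_{t_{i+1}}}{\sqrt h}\quad(0\le s\le1).
\]
The law $\mu$ of $(P_i,Q_i)$ is a product of two Wiener measures. For a bounded Borel function $f(P,Q)$, let $\bar f(P)$ be its integral in $Q$, and put
\[
\Sigma_n(f):=n^{\zeta-1}\sum_i\I_{G_i}f(P_i,Q_i).
\]
We have $G_i\subset A(t_{i-1},t_{i+2};1/8)$. Given $(P_i,Q_i)$, the latter event has probability at most $Ch^\zeta|Q_i(1)-P_i(2)|^{2\zeta}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{dom}
\E|\Sigma_n(f)|\le C\|f\|_{L^2(\mu)}\qquad\text{uniformly in }n.
\end{equation}

We claim that
\begin{equation}\label{free}
\Sigma_n(f-\bar f)\to0\quad\text{in probability.}
\end{equation}
By \eqref{dom} and density, it suffices to treat bounded $f$ which are Lipschitz for the uniform norm. Let $Q_i'$ be defined as $Q_i$, with $W$ in place of $B$. Then
\[
\sum_i|f(P_i,Q_i)-f(P_i,Q'_i)|\le C_f\sqrt n\,\Var A.
\]
The path $Q_i'$ is a Brownian path independent of $\G_{t_{i+1}}$, while $G_i$ and $P_i$ are $\G_{t_{i+1}}$-measurable. So the variables $\I_{G_i}(f(P_i,Q_i')-\bar f(P_i))$ are bounded martingale differences, and their sum has $L^2$-norm at most $C_f\sqrt n$. Since $\zeta<1/2$, we have $n^{\zeta-1}\sqrt n\to0$, and \eqref{free} follows.

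Apply \eqref{free} to the indicator $\chi$ of $\{P(1,2]\cap Q(0,1]\ne\emptyset\}$. On $G_i$ we have $\chi(P_i,Q_i)=0$, so $\Sigma_n(\bar\chi)\to0$ in probability. On the other hand, the range of a Brownian path in $\rr^3$ over a time interval is a.s.\ nonpolar (see \cite{MP}), so $\bar\chi>0$ almost surely. For $\varepsilon>0$,
\[
\Sigma_n(1)\le\varepsilon^{-1}\Sigma_n(\bar\chi)+\Sigma_n(\I_{\{\bar\chi<\varepsilon\}}).
\]
By \eqref{dom}, the mean of the last term tends to $0$ with $\varepsilon$, uniformly in $n$. Hence $\Sigma_n(1)\to0$ in probability, which contradicts Lemma \ref{many}.
\end{proof}

\begin{rem}
For $d=2$, Theorem \ref{cut} shows that $B$ remains a semimartingale, and so do the stochastic integrals of locally bounded $\ff$-predictable processes against $B$. We have not decided whether the full hypothesis $(H')$ holds between $\ff$ and $\ff^{\mathcal T}$ in this case. Unlike the integral test, the condition of Theorem \ref{Hprime} (ii) is only shown to be sufficient.
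\end{rem}

\end{document}
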